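\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hocolim}{\operatorname{hocolim}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{The Gauss map and the Bockstein algebra of Khovanov homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
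Khovanov homology modulo two carries two Bockstein operations, one from the even theory and one from the odd theory. Putyra and Shumakovitch conjectured that they generate an infinite algebra. We prove that the fourth power of their sum vanishes for every link, so the algebra has dimension at most eight. The proof identifies the signs of the odd theory with a double cover pulled back from $\Omega^3S^3$.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov homology \cite{Kh} and its odd version, due to Ozsv\'ath--Rasmussen--Szab\'o \cite{ORS}, are computed by chain complexes which differ only in signs. Their common reduction $\Kh(L;\F)$ therefore has two Bockstein operations, $\beta_e$ and $\beta_o$. Each squares to zero, but the two do not commute.

Putyra and Shumakovitch \cite{PS} studied the algebra of operations generated by $\beta_e$ and $\beta_o$, in which two operations are identified if they agree on all links. Using the unified theory of \cite{Pu}, they also defined integral operations passing back and forth between the even and odd homology groups. They conjectured that both algebras are infinite, and gave computational evidence.

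The question reappears for the stable homotopy refinements. Sarkar--Scaduto--Stoffregen \cite{SSS} extended the Lipshitz--Sarkar spectrum $\cX_0(L)$ of \cite{LS} to a sequence $\cX_l(L)$, $l\geq0$, whose terms alternately refine the even and the odd theory. The operation $\mathrm{Sq}^2$ on these spectra is understood through the work of Sch\"utz \cite{Sch} and Rajapakse \cite{Raj}. The dependence of the higher squares on $l$ is governed by the powers of $\beta_e+\beta_o$. As far as we know, the only previous bounds on these powers come from the gradings, and grow with the homological width of the link.

Our main result disproves the conjecture.

\begin{theorem}\label{thm:main}
For every link $L$ in $S^3$, the relation $(\beta_e+\beta_o)^4=0$, or equivalently
\[
\beta_e\beta_o\beta_e\beta_o=\beta_o\beta_e\beta_o\beta_e ,
\]
holds on the reduced and unreduced Khovanov homology of $L$ over $\F$. Hence every composite of five Bocksteins vanishes, and the Bockstein algebra has dimension at most eight.
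\end{theorem}

It follows that the integral conjecture fails as well (Corollary~\ref{cor:integral}). It also follows that $H^*(\cX_l(L);\F)$, as a module over the whole Steenrod algebra, depends only on $l$ modulo $4$ (Corollary~\ref{cor:steenrod}).

The generators and differentials of the Khovanov complex of a diagram $D$ form the $1$-skeleton of a cube complex $B(D)$. The discrepancy between the even and odd signs is a cocycle $w$ on $B(D)$, which acts on homology as $\beta_e+\beta_o$. Let $u\in H^1(\Omega^3S^3;\F)$ be the class that is nonzero on every component. Since $u^4=0$, Theorem~\ref{thm:main} is a consequence of the following description of the odd signs.

\begin{theorem}\label{thm:map}
There is a map $\gamma\colon B(D)\to\Omega^3S^3$ with $\gamma^*u=[w]$.
\end{theorem}

The proof has two ingredients:
\begin{itemize}
\item the Gauss maps of the Turaev surfaces of all partial resolutions of $D$, which Hatcher's theorems on embedding spaces allow us to assemble into $\gamma$, and
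\item the idea of Krushkal--Wedrich \cite{KW} of rescaling dots by a \emph{flow}, a system of signs on the edges of the diagram, so that each edge map of the cube becomes \emph{sign-coherent}.
\end{itemize}
In \cite{KW} the second idea serves to lift Blanchet's theory to spectra and to compare it with Khovanov's. Here it compares the odd theory with the sign rule defined by $\gamma$, whose individual signs we never have to compute.

Section~\ref{sec:complex} constructs $B(D)$, Section~\ref{sec:gauss} constructs $\gamma$, and Section~\ref{sec:signs} compares the signs and proves the results above.

\section{The even and odd signs}\label{sec:complex}

\subsection{The two complexes}
Let $D\subset\R^2\subset S^2$ be a link diagram with $n$ crossings, and write $D_v$ for its resolution at $v\in\{0,1\}^n$. A \emph{generator} over $v$ labels each circle of $D_v$ by $1$ or $X$. Circles labeled $X$ are called \emph{dotted}. Up to a sign depending on the edge of the cube, the even differential $d_e$ is given by
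\begin{equation}\label{eq:arrows}
\begin{gathered}
1\otimes1\mapsto1,\qquad X\otimes1\mapsto X,\qquad 1\otimes X\mapsto X,\\
1\mapsto X\otimes1+1\otimes X,\qquad X\mapsto X\otimes X .
\end{gathered}
\end{equation}
The circles not involved in the merge or split are \emph{spectators}, and keep their labels.

In the odd complex \cite{ORS}, a generator stands for the exterior product of its dotted circles in a chosen order. A merge identifies two circles, and a split into $C_1,C_2$ multiplies on the left by $C_1-C_2$. These maps are multiplied by an edge assignment, which we take to be of type X. The resulting differential $d_o$ has entries $\pm1$ in the same places as $d_e$. We call such a place an \emph{arrow} $x\to y$. Define $w(x\to y)\in\F$ to be $0$ if the two entries agree and $1$ otherwise.

\subsection{Turaev surfaces}
View $S^2$ as the equator of $S^3$. Let $\Sigma\subset S^2\times[-1,1]\subset S^3$ be the cobordism from $D_{(0,\dots,0)}$ to $D_{(1,\dots,1)}$ that has a saddle over each crossing and is vertical elsewhere. The checkerboard coloring gives it a unit normal field $\nu$. It is a union of discs, one for each crossing, and bands, one for each edge of $D$. Resolving a crossing corresponds to cutting its disc in two.

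A \emph{piece} $K$ is a connected component of a partial resolution of $D$. Write $K'\leq K$ if $K'$ is a component of a further resolution of $K$. Cutting produces connected surfaces $\Sigma_K\subset\Sigma$. After rounding corners and thickening slightly, we have $\Sigma_{K'}\subset\operatorname{int}\Sigma_K$ for $K'<K$. Capping the boundary circles of $\Sigma_K$ above and below gives the Turaev surface $\widehat\Sigma_K$, which is unknotted in $S^3$ \cite{Tu}, \cite[Section 4]{DFKLS}. Its genus is the \emph{genus} of $K$.

A \emph{Clifford torus} is an image of $\{|z_1|=|z_2|\}\subset S^3$ under $SO(4)$. We use the following known results. Throughout, contractibility and equivalences are meant in the weak sense.

\begin{theorem}[\cite{Ha76,Ha83}; see also \cite{JM} for (2)]\label{thm:hatcher}\leavevmode
\begin{enumerate}
\item Let $S\subset S^3$ be a compact connected oriented surface, with some of its boundary circles selected. The space of smoothly embedded surfaces obtained by attaching discs to $S$ along these circles is empty or contractible.
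\item The inclusion of the space of Clifford tori into the space of unknotted tori in $S^3$ is an equivalence.
\end{enumerate}
\end{theorem}

Part (1) is the contractibility of the space of disc systems with given boundary in an irreducible $3$-manifold, here the exterior of $S$.

Fix a sign $\epsilon$, to be specified in Lemma~\ref{lem:cocycle}. A $(p,q)$ curve on an unknotted torus has surface framing $pq$. So exactly two homology classes are represented by simple curves of framing $\epsilon$, and we call them the \emph{Hopf classes}.

\begin{definition}\label{def:direction}
A \emph{direction} on a piece $K$ of genus zero is a boundary circle of $\Sigma_K$, called the \emph{exit}. A direction on a piece of genus one is a Hopf class of $\widehat\Sigma_K$. Pieces of higher genus have no directions.

A direction on $K$ induces one on each $K'\leq K$ as follows.
\begin{enumerate}
\item If $K'$ has genus one, keep the same Hopf class.
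\item If $\Sigma_{K'}$ lies in a disc of $\widehat\Sigma_K$, which for $K$ of genus zero we take to be the complement of the cap on the exit, choose the outermost boundary circle of $\Sigma_{K'}$.
\item Otherwise $K$ has genus one, and two essential boundary circles of $\Sigma_{K'}$ bound an annulus $A\supset\Sigma_{K'}$. They are parallel to circles of a resolution, so they have framing zero and are meridians of one of the two solid tori, say $V$. Choose the circle through which the Hopf class enters $A$ if $\nu$ points out of $V$, and the other circle if $\nu$ points into $V$.
\end{enumerate}
\end{definition}

These rules are transitive, so the directed pieces form a finite poset $\cP$. The use of homology classes in genus one follows Hu--Kriz--Kriz \cite{HKK}; see also \cite{LLS}.

\begin{example}\label{ex:pants}
For a circle $C$, the surface $\Sigma_C$ is an annulus. Label $C$ by $1$ if the exit is the top boundary and by $X$ if it is the bottom. For a piece with one crossing, the three exits of the pair of pants then induce exactly the three merge arrows, or the three split arrows, of \eqref{eq:arrows}.
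\end{example}

\subsection{The complex of directions}
Let $B=B(D)$ be the cube complex with one cell for each face of $[0,1]^n$ together with a direction on every component of the corresponding partial resolution. Cells are attached using induced directions. There is a projection $B\to[0,1]^n$. By Example~\ref{ex:pants}, the vertices of $B$ are the generators and its edges are the arrows.

\begin{lemma}\label{lem:paths}
Fix a face of the cube and an ordering of its crossings. Restriction is a bijection from the cells of $B$ over this face to the sequences of composable arrows along the resulting edge path.
\end{lemma}

\begin{proof}
We may treat each component $K$ separately, and assume that it has a crossing. The ordering decomposes $\Sigma_K$ into pairs of pants. A sequence of arrows is an orientation of the dual trivalent graph, including its legs, with exactly one outgoing edge at each vertex. This forces the graph to have at most as many internal edges as vertices, so the genus is at most one.

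For a tree, there is one outgoing leg, and it determines the orientation. For a graph with one cycle, the cycle is oriented in one of two ways and all other edges point towards it. These are the orientations induced by Definition~\ref{def:direction}.
\end{proof}

\begin{lemma}\label{lem:cocycle}
For one value of $\epsilon$, independent of $D$, the cochain $w$ is a cocycle on $B$.
\end{lemma}

\begin{proof}
Over a square face with components of genus zero, a cell is determined by its initial and final generators. Its two boundary paths therefore cancel in both $d_e^2$ and $d_o^2$, so $w$ vanishes on its boundary.

The remaining squares are the ladybug faces of \cite{LS}. There are two paths through each middle vertex, with equal signs for $d_e$ and opposite signs for $d_o$. Thus exactly one of the two ways of matching the paths on one side with those on the other makes $w$ a cocycle. By the definition of an edge assignment of type X, this matching depends only on the isotopy class of the two-crossing piece in the oriented sphere. It does not depend on the auxiliary orientations of the crossings used in \cite{ORS}, since reversing one changes both the sign of a split and the prescribed parity of the face.

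The matching given by the cells of $B$ is also invariant under isotopy. It is unchanged on reversing $\nu$, which has the same effect as negating the Hopf class. All ladybug pieces are isotopic in $S^2$, so the two matchings either always agree or always disagree. Changing $\epsilon$ replaces a Hopf class $(p,q)$ by $(p,-q)$. This reverses rule (3) for just one of the solid tori, and so switches the matching.
\end{proof}

We fix this value of $\epsilon$.

\begin{lemma}\label{lem:action}
The ring $H^*(B;\F)$ acts on reduced and unreduced Khovanov homology over $\F$, and $[w]$ acts as $\beta_e+\beta_o$.
\end{lemma}

\begin{proof}
For a cochain $z$, put $T_z(x)=\sum_c z(c)\,y_c$. Here $c$ runs over the cells with initial vertex $x$, and $y_c$ is the final vertex of $c$. The cubical cup product is the sum over all decompositions of a cell into a front and a back face. Hence Lemma~\ref{lem:paths} gives $T_{z\cup z'}=T_{z'}T_z$ and $T_{\delta z}=dT_z+T_zd$, and the action follows.

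If an integral chain $x$ is a cycle modulo two, then $(\beta_e+\beta_o)[x]$ is represented by $(d_e-d_o)x/2$, which reduces to $T_wx$. Finally, all these maps preserve the reduced subcomplex, in which the circle through a basepoint is dotted.
\end{proof}

\section{The Gauss map}\label{sec:gauss}

Trivialize $TS^3$ by the left- or the right-invariant vector fields, choosing the family in which two orbits of a field have linking number $\epsilon$. The normal field of any cooriented surface then becomes a map $\nu$ to $S^2$, its \emph{Gauss map}. On an embedded sphere this map has degree $\pm1$. Each Hopf class of a Clifford torus is represented by the orbits of a unique invariant unit field $a\in S^2$. This field is also tangent to the parallel tori and to the two core circles.

\subsection{Contracting the Gauss map}
Homotopy colimits below are taken over $\cP$. Thus $\hocolim\Sigma_K$ is glued from the spaces $\Delta^r\times\Sigma_{K_0}$, one for each chain $K_0<\dots<K_r$. The Gauss map of $\Sigma$ defines a map $\nu\colon\hocolim\Sigma_K\to S^2$.

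\begin{proposition}\label{prop:extend}
The map $\nu$ extends to $\hocolim\Cone(\Sigma_K)$. The extension can be chosen so that, for each circle $C$, it has degree $\pm1$ on the union of the two cones on $\Sigma_C$ given by the two labels of $C$.
\end{proposition}

\begin{proof}
For a directed piece $K'$ of genus zero, a \emph{spanning disc} is an embedded disc $Y\supset\Sigma_{K'}$ bounded by the exit. If $K''\leq K'$, the exit of $K''$ cuts out a spanning disc for $K''$ inside $Y$.

\emph{Step 1: discs adapted to a torus.} Suppose that $K'<K$, where $K$ has genus one and $\Sigma_K$ has been moved into a Clifford torus $T$. Let $a$ be the invariant field given by the direction of $K$. In case (2) of Definition~\ref{def:direction}, call a spanning disc for $K'$ \emph{adapted} if it lies in $T$. There is exactly one.

In case (3), use coordinates $(\rho,\theta,\varphi)$ on $V$. Here $\rho\in[0,1]$ is the rescaled distance from the core and $\theta$ is the meridional angle. The longitudinal angle $\varphi$ is oriented so that $A$ lies on the increasing side of the exit. Lift $A$ to the cover in which $\varphi\in\R$. Choose $\varphi_0>\max_A\varphi$, and let $Z$ be the annulus in the cover of $T$ between the exit and the circle $\varphi=\varphi_0$. An \emph{adapted} disc is the image in $V$ of a surface $\rho^2=R(\theta,\varphi)$, where $R\colon Z\to[0,1]$ is smooth and
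\begin{itemize}
\item $R=1$ on $A$, and $R>0$ for $\varphi<\varphi_0$;
\item near $\varphi=\varphi_0$, the function $R$ is a positive constant times $\varphi_0-\varphi$;
\item $R(\theta,\varphi+2\pi)<R(\theta,\varphi)$ whenever both sides are defined.
\end{itemize}
Such a disc spirals into $V$ like a leaf of the Reeb foliation and closes up at a tip on the core. The last condition makes it embedded.

For each $\varphi_0$ these functions form a convex set. It is nonempty: since $A$ is disjoint from its translates, there is a positive function that equals $1$ on $A$ and decreases under translation, and we can take its smoothed minimum with a large multiple of $\varphi_0-\varphi$. As $\varphi_0$ ranges over a half-line, the choice of an adapted disc is contractible, also in families. Passing to a smaller piece $K''$ preserves adaptedness.

We claim that
\begin{equation}\label{eq:avoid}
\nu\neq-a\quad\text{on $T$ and on every adapted disc.}
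\end{equation}
Away from the tip these surfaces are transverse to $\partial_\rho$, whereas $a$ is orthogonal to $\partial_\rho$. At the tip, $\nu$ points along the core, towards increasing $\varphi$ if $\nu|_T$ points out of $V$ and towards decreasing $\varphi$ otherwise. Rule (3) says that this vector is $+a$ in both cases.

\emph{Step 2: the space of choices.} For a chain $\sigma=(K_0<\dots<K_r)$, let $E(\sigma)$ be the space of the following data:
\begin{itemize}
\item an isotopy $(h_s)_{s\in[0,1]}$ of $S^3$ with $h_0=\mathrm{id}$;
\item if $K_r$ has genus one, a Clifford torus $T\supset h_1(\Sigma_{K_r})$;
\item if $K_0$ has genus zero, a spanning disc $Y$ for $h_1(\Sigma_{K_m})$, where $K_m$ is the last member of genus zero. We require $Y$ to be adapted whenever $T$ is present.
\end{itemize}
This space is contractible. If $T$ is absent, the choices of $h$ and of $h_1^{-1}(Y)$ are independent, and Theorem~\ref{thm:hatcher}(1) applies. If $T$ is present, first choose the torus $h_1^{-1}(T)\supset\Sigma_{K_r}$, then an isotopy carrying it to a Clifford torus, and then $Y$. These choices are contractible by Theorem~\ref{thm:hatcher}(1), Theorem~\ref{thm:hatcher}(2) and Step 1, respectively. Deleting a member of $\sigma$ gives a face map, which shrinks $Y$ or forgets data as appropriate.

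\emph{Step 3: the extension.} Define two semi-simplicial spaces. Put $W'(\sigma)=E(\sigma)\times\Sigma_{K_0}$. If $K_0$ has genus one, put $W(\sigma)=E(\sigma)$. If it has genus zero, let a point of $W(\sigma)$ be a point of $E(\sigma)$ together with a point $p$ in the subdisc of $Y$ spanning $h_1(\Sigma_{K_0})$. Applying $h_1$, or forgetting the point, gives a commutative square
\[
\begin{array}{ccc}
\|W'\|&\longrightarrow&\|W\|\\
\downarrow&&\downarrow\\
\hocolim\Sigma_K&\longrightarrow&|\cP| .
\end{array}
\]
The vertical maps are levelwise equivalences, hence equivalences \cite[Theorem 2.2]{ERW}.

At a point of $\|W\|$, let $\lambda$ be the sum of the barycentric coordinates of the members of genus one. Send this point to the point of $S^2$ at fraction $\lambda$ of the shortest arc from $\nu(p)$ to $a$. The arc is well defined by \eqref{eq:avoid}. When $a$ is missing we have $\lambda=0$, and when $p$ is missing we have $\lambda=1$, so this defines a continuous map $\|W\|\to S^2$.

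Its pullback to $\|W'\|$ is homotopic to the original Gauss map: scale $\lambda$ to zero, and then undo the isotopy. Therefore $\nu$ extends over the mapping cylinder of the top row, and hence over that of the bottom row, which is $\hocolim\Cone(\Sigma_K)$.

Over a labeled circle $C$, the resulting null-homotopy is, up to homotopy, the Gauss map of a spanning disc. For the two labels we may take $\Sigma_C$ with a lower cap and with an upper cap. Their union is an embedded sphere, which gives the last statement.
\end{proof}

\subsection{A map to $\Omega^3S^3$}
Let $H=\R^2\times[0,\infty)$, and view $S^3$ as the group of unit quaternions. We model $\Omega^3S^3$ by the group $G$ of maps $H\to S^3$ that equal $1$ on $\partial H$ and at infinity, under pointwise multiplication.

\begin{proposition}\label{prop:gamma}
There are a map $\gamma\colon B\to G$ and elements $b_C\in G$ of degree $\pm1$, indexed by the circles occurring in resolutions of $D$, with the following properties.
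\begin{enumerate}
\item Each $b_C$ equals $1$ outside a connected open set, and these sets are disjoint for the circles of any one resolution.
\item Dotting a circle $C$ of a generator multiplies the value of $\gamma$ on the left by $b_C$.
\item Dotting a spectator $C$ of an arrow multiplies the whole corresponding path on the left by $b_C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N\subset\R^2$ be a polygonal regular neighborhood of $D$, made of discs and bands. Cutting its discs gives subsets $N_K$. Choose a map $\pi\colon N\to\Sigma$ that identifies the crossing discs and sends bands to bands, so that $\pi(N_K)\subset\Sigma_K$. Let $U_K$ be the unbounded component of $\R^2\setminus N_K$, and define the thickened dome
\[
A_K=\{(q,r)\in H:\ q\notin U_K,\ \ \dist(q,N_K)\leq r\leq\dist(q,U_K)\}.
\]
It has connected interior and meets $\partial H$ in $N_K$. We have $A_{K'}\subset A_K$ for $K'\leq K$. Disjoint pieces have disjoint domes, because a piece inside a bounded region of $K$ has its dome strictly below $A_K$.

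Cones are contractible, so $\pi$ extends, simplex by simplex, to a map from $\hocolim A_K$ to $\hocolim\Cone(\Sigma_K)$. Proposition~\ref{prop:extend} thus gives a map
\[
\bar\nu\colon\hocolim A_K\to S^2
\]
which equals $\nu\pi$ on each $N_K$.

For each circle $C$, choose a continuous $F_C\colon H\to[-1,1]$ that equals $-1$ on the bounded component of $H\setminus A_C$ and $+1$ on the unbounded one. Put $F_v=\prod_{C\subset D_v}F_C$. Off $A_K$, the product of the $F_C$ over the circles of a resolution of $K$ is the sign given by the checkerboard coloring of $K$. In particular, it does not depend on the resolution. For $t\in[0,1]^n$, define $F_t$ by multi-affine interpolation of the $F_v$, reparametrized to be constant in $t_i$ on $[0,\frac13]$ and on $[\frac23,1]$.

Let $z\in B$ lie over $t$. For $0<s\leq\frac13$, let $z_s$ be the face of the cell containing $z$ obtained by resolving crossing $i$ as $0$ if $t_i<s$, and as $1$ if $t_i>1-s$. Then $|F_t|=1$ off the domes of the components of $z_{1/3}$. Suppose that $p\in A_K$ for such a component $K$. The directed components of the faces $z_s$ containing $K$ form a chain in $\cP$. Weighting each by the proportion of parameters $s$ for which it occurs gives a point $[z,p]\in\hocolim A_K$. This assignment is continuous on its domain, a closed subset of $B\times H$. Regard $S^2$ as the imaginary unit quaternions, and put
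\[
g_z(p)=F_t(p)+\sqrt{1-F_t(p)^2}\;\bar\nu[z,p],
\]
where the second term is zero off the domes. This is a continuous family of maps $H\to S^3$ equal to $1$ near infinity.

On $\partial H$ the formula reads $F_t+\sqrt{1-F_t^2}\,\nu\pi$, which depends only on $t$ and makes sense on the entire cube. Since the cube is contractible and $\pi_2(S^3)=0$, these boundary values extend to a continuous family $f_t\colon H\to S^3$ equal to $1$ at infinity. Set $\gamma(z)=g_zf_t^{-1}$.

If $C$ is a circle of a generator or a spectator of an arrow, its label affects $g_z$ only in the interior of $A_C$. There $F_t=\pm F_C$, with a sign fixed by the checkerboard coloring of $D$. So $g_z|_{A_C}$ is one of two maps $g_C^1,g_C^X$ depending only on $C$, and $b_C=g_C^X(g_C^1)^{-1}$ satisfies (1)--(3). Up to sign, its degree is that of the map obtained by gluing the two versions of $\bar\nu$ along $N_C$. This is $\pm1$ by Proposition~\ref{prop:extend}.
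\end{proof}

\section{Comparison of signs}\label{sec:signs}

\subsection{Flows and sign-coherence}
Call a cochain in $C^1(B;\F)$ \emph{local} if its value on an arrow does not depend on the labels of the spectators. It may depend on the edge of the cube. Following \cite{KW}, call it \emph{sign-coherent} if it depends only on that edge.

Let $D^+$ be obtained from $D$ by adding a kink on every edge, with a small circle split off in the $0$-resolution. A component without crossings counts as an edge. Then $B(D)$ is the subcomplex of $B(D^+)$ where all kinks are $1$-resolved.

\begin{proposition}\label{prop:flow}
Every local cocycle $s$ on $B(D^+)$ restricts to a coboundary on $B(D)$.
\end{proposition}

\begin{proof}
Let $e$ be an edge of $D$, and let $x$ be a generator over $v$ in which the circle through $e$ is undotted. Write $X_ex$ for the result of dotting this circle. Merging the kink at $e$, with all other kinks already merged, gives arrows $x\otimes1\to x$ and $x\otimes X\to X_ex$. Let $\eta_v(e)$ be the sum of the values of $s$ on these two arrows. By locality it is independent of $x$.

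Let $x\to y$ be an arrow of $D$ over $v\to v'$, with the circle through $e$ undotted at both ends. Apply the cocycle condition to the two squares spanned by this arrow and the kink, one for each label of the small circle. By locality, $s$ agrees on $x\otimes1\to y\otimes1$ and $x\otimes X\to y\otimes X$. Adding the two equations gives
\begin{equation}\label{eq:dot}
s(X_ex\to X_ey)+s(x\to y)=\eta_v(e)+\eta_{v'}(e).
\end{equation}
Consider whichever of $D_v,D_{v'}$ has more circles. By \eqref{eq:arrows}, each of its circles admits an arrow to which \eqref{eq:dot} applies, and the left side is the same for all $e$ on that circle. Hence $\eta_v+\eta_{v'}$ is constant along each of these circles.

Let $\Gamma$ be the plane graph with a vertex for each edge of $D$ and an edge for each of the four corners at each crossing. Give a corner joining $e$ to $e'$ the weight $\eta_v(e)+\eta_v(e')$, where $D_v$ is any resolution containing that corner. By the previous paragraph this is independent of $v$. The weights sum to zero around every circle of every resolution.

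These circles span the cycle space of $\Gamma$ over $\F$. Indeed, the square around a crossing is the sum of the circles of two resolutions differing at that crossing. Every other face of $\Gamma$ is bounded by circles of one of the two checkerboard resolutions. So the weights are the coboundary of a function $\phi$ on the edges of $D$. The signs $(-1)^{\phi}$ play the role of the flow in \cite{KW}.

Now $\eta_v+\phi$ is constant on each circle $C$ of $D_v$, with value $\psi_v(C)$, say. Add to $s$ the coboundary of the function
\[
x\longmapsto\sum_{C\text{ dotted in }x}\psi_v(C).
\]
This makes the right side of \eqref{eq:dot} zero. All arrows over one edge of the cube are related by adding and removing dots, so $s$ has become sign-coherent. It is thus pulled back from a cochain on the cube. That cochain is a cocycle, because every square of the cube has a cell of $B$ over it. Since the cube is contractible, it is a coboundary.
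\end{proof}

\subsection{Identification of the class}
We have $\pi_0G=\Z$ and $\pi_1G=\pi_4(S^3)=\Z/2$. Write $G=G_0\rtimes\Z$, where $G_0$ is the identity component, and replace $G_0$ by its universal cover. This gives a central extension $\widetilde G\to G$ by $\{\pm1\}$, which is the double cover classified by $u$.

\begin{lemma}\label{lem:fermion}
If $C,C'$ are distinct circles of one resolution, then lifts of $b_C$ and $b_{C'}$ to $\widetilde G$ anticommute.
\end{lemma}

\begin{proof}
The commutator of the lifts is unchanged by inverting either element, and by homotopies that keep the supports disjoint. By the Hopf degree theorem, we may therefore assume that the two maps are translates $b,b'$ of one map of degree one supported in a small ball. Choose lifts $\tilde b,\tilde b'$ related by translation. The loop exchanging the two balls lifts to a path from $\tilde b\tilde b'$ to $\tilde b'\tilde b$. This loop represents the nonzero element of $\pi_4(S^3)$, by a theorem of Finkelstein--Rubinstein \cite{FR}; see also \cite{Se}.
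\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:map}]
Apply Proposition~\ref{prop:gamma} to $D^+$. Choose lifts $\tilde b_C$, and for each $v$ choose a lift $\tilde\gamma_v$ of the value of $\gamma$ on the undotted generator. To the basis element $C_1\wedge\dots\wedge C_k$ of the odd complex, assign the lift $\tilde b_{C_k}\cdots\tilde b_{C_1}\tilde\gamma_v$. Lifting the arrows then gives a cocycle $w'$ representing $\gamma^*u$.

By Lemma~\ref{lem:fermion}, reordering the dotted circles of a generator changes $w$ and $w'$ in the same way. To evaluate $w+w'$ on an arrow, we may therefore list the dotted spectators last, in the same order at both ends. With this choice they have no effect on $w$, by the definition of $d_o$. They have no effect on $w'$ either, by Proposition~\ref{prop:gamma}(3).

Thus $w+w'$ is a local cocycle, and Proposition~\ref{prop:flow} gives $[w]=\gamma^*u$ on $B(D)$. The restricted class $[w]$ is the one defined by $D$ itself, since edge assignments of a given type restrict to faces and are unique up to coboundary.
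\end{proof}

\subsection{The fourth power}
The following fact is classical. We include its short proof.

\begin{lemma}\label{lem:u}
In $H^*(\Omega^3S^3;\F)$ we have $u^4=0$.
\end{lemma}

\begin{proof}
By translation it suffices to consider $G_0$. The Postnikov stage $P$ of $S^3$ with homotopy groups $\pi_3$ and $\pi_4$ fits into a fibration $K(\Z/2,4)\to P\to K(\Z,3)$ with $k$-invariant $\mathrm{Sq}^2\iota_3$. The class $\mathrm{Sq}^2\mathrm{Sq}^1\iota_4$ transgresses to
\[
\mathrm{Sq}^2\mathrm{Sq}^1\mathrm{Sq}^2\iota_3=\mathrm{Sq}^2(\iota_3^2)=(\mathrm{Sq}^1\iota_3)^2=0,
\]
so it extends to a class $\kappa\in H^7(P;\F)$. The evaluation map $S^3\wedge G_0\to S^3\to P$ lifts to the fiber, and $\iota_4$ pulls back to the triple suspension of $u$. Hence $\kappa$ pulls back to the triple suspension of $\mathrm{Sq}^2\mathrm{Sq}^1u=u^4$. This pullback factors through $H^7(S^3;\F)=0$.
\end{proof}

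\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:map} and Lemma~\ref{lem:u} give $[w]^4=0$. By Lemma~\ref{lem:action}, $(\beta_e+\beta_o)^4=0$. Since $\beta_e^2=\beta_o^2=0$, this says that the two alternating words of length four agree. Multiplying by either Bockstein shows that both alternating words of length five vanish. The algebra is therefore spanned by the identity, two words of each length $1,2,3$, and one word of length $4$.
\end{proof}

\subsection{Integral operations and Steenrod squares}
The unified complex of \cite{Pu} is defined over $\Z[\xi]/(\xi^2-1)$. Its differential is $d_0+\xi d_1$, where $d_e=d_0+d_1$ and $d_o=d_0-d_1$. It is an extension of the even complex by the odd one, and also of the odd complex by the even one. The integral operations of \cite{PS} are the two connecting homomorphisms, $\Phi_{eo}$ from even to odd homology and $\Phi_{oe}$ from odd to even homology.

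\begin{corollary}\label{cor:integral}
Every alternating composite of five of the maps $\Phi_{eo},\Phi_{oe}$ is zero.
\end{corollary}

\begin{proof}
Both maps are induced by $\pm d_1$. Hence each is, up to sign, reduction modulo two followed by the integral Bockstein of the target theory. A fivefold composite starting in the even theory thus factors through $\beta_e\beta_o\beta_e\beta_o$ applied to the reduction of an even integral class. This word equals $\beta_o\beta_e\beta_o\beta_e$, and $\beta_e$ kills such a reduction. The other case is symmetric.
\end{proof}

\begin{corollary}\label{cor:steenrod}
For every link $L$ and every $l\geq0$, the spectra $\cX_l(L)$ and $\cX_{l+4}(L)$ induce the same action of the Steenrod algebra on $\Kh(L;\F)$.
\end{corollary}

\begin{proof}
The spectrum $\cX_l$ realizes the signed Burnside functor of \cite{SSS} by box maps, with a negative sign acting by reflection in $l$ coordinates. The same functor gives the unified spectrum $\cX_{\mathrm{un}}$, which has a free involution with quotient $\cX_0$. Choose all sub-boxes to have full width in the $l$ reflected coordinates. This identifies $\cX_l$ with the $l$-fold desuspension of $\cX_{\mathrm{un}}\wedge_{\Z/2}S^{l\sigma}$, where $\sigma$ is the sign representation.

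The class $w_1(\sigma)$ acts on $H^*(\cX_0;\F)$ as the connecting map of the transfer sequence. This map is induced by $d_1$, so it is $\beta=\beta_e+\beta_o$. By the Thom isomorphism, the total squares of $\cX_l$ and $\cX_0$ are related by
\[
\mathrm{Sq}_{\cX_l}=(1+\beta)^l\,\mathrm{Sq}_{\cX_0}.
\]
Finally, $(1+\beta)^4=1$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} says that the involutions $1+\beta_e$ and $1+\beta_o$ define an action of the dihedral group of order eight on $\Kh(L;\F)$. We do not determine here whether the Bockstein algebra is the whole group algebra. The argument also leaves open whether $\cX_l(L)$ and $\cX_{l+4}(L)$ are homotopy equivalent.
\end{remark}

\end{document}
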